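\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\q}{\mathsf q}
\newcommand{\m}{\mathsf m}
\newcommand{\e}{\mathsf e}
\newcommand{\vs}{\varsigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Non-affine stochastic Volterra equations with $L^1$-kernels:\\ renormalization in the full subcritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove weak existence and uniqueness for a stochastic Volterra equation with square-root noise and quadratic drift whose kernel is not square integrable. The square of the solution has no classical meaning and must be renormalized. The result holds for every Hurst index $H\in(-1/6,0]$, which is the whole hyper-rough range in which the nonlinearity is subcritical. It uses $\lfloor(2H+1)/(6H+1)\rfloor$ explicit counterterms, and the limit does not depend on the regularization of the kernel. The law is identified by a self-duality that takes the place of the Riccati--Volterra equation. By contrast, asymptotically linear coefficients only lead back to the affine equation. As an application, we obtain a non-affine hyper-rough volatility model.\\[2ex]
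\textbf{Keywords:} Stochastic Volterra equations, hyper-rough volatility, renormalization, duality, catalytic branching.\\[1ex]
\textbf{MSC2020 Classification:} 60H20, 60G22, 60J68, 60L30.
\end{abstract}

\section{Introduction}

This paper gives a meaning to the stochastic Volterra equation
\begin{equation}\label{sve}
Y_t=g_0(t)+\int_0^tK(t-s)\Big((bY_s-\lambda Y_s^2)\,ds+\sqrt{cY_s}\,dW_s\Big),
\end{equation}
with $b\in\R$ and $\lambda,c>0$, when $K(t)$ behaves like $t^{H-1/2}$ with $H\in(-1/6,0]$. Such a kernel is locally in $L^1$ but not in $L^2$. For $\lambda=0$ and any $H>-1/2$, Abi Jaber (2021) proved weak well-posedness of the equation for $X=\int_0^\cdot Y_sds$,
\begin{equation}\label{int}
X_t=\int_0^tg_0(s)\,ds+\int_0^tK(t-s)Z_s\,ds,
\end{equation}
where $Z=bX+M$ and $M$ is a martingale with $\langle M\rangle=cX$. This works because affine coefficients can be expressed through $X$ alone. The process $Y$ itself is lost: already for $H=0$ the measure $dX$ is singular (Dawson et al., 1995). The term $Y^2$ is therefore undefined.

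We show that, if $K$ is smoothed and a diverging constant is added to $b$, the solutions of \eqref{sve} converge to a non-affine limit, and that this limit is the unique weak solution of a renormalized equation. Two questions motivate the problem.

$\bullet$ \textit{Is there a non-affine theory for negative Hurst indices?} Equation \eqref{int} is the hyper-rough Heston model of Jusselin and Rosenbaum (2020) and Abi Jaber (2021). For $H>0$ the coefficients may be general functions of the spot variance; see Sepp and Rakhmonov (2026) for quadratic mean reversion. For $H\le0$ the obvious attempt fails. Proposition~\ref{P:collapse} shows that asymptotically linear coefficients, such as a diffusion coefficient $y^\gamma$ with $\gamma\le1/2$, are replaced in the limit by affine ones. A quadratic drift survives, after renormalization.

$\bullet$ \textit{Can catalytic branching be combined with competition?} For $H=0$ and $\lambda=0$, $X$ is the occupation time at the catalyst of the super-Brownian motion of Dawson and Fleischmann (1994). The term $-\lambda Y^2$ makes the particles compete there. In physics, this type of model is directed percolation on a time line, and the power counting behind the value $H=-1/6$ is known; see Barato and Hinrichsen (2009).

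We know of two earlier departures from the affine case with kernels outside $L^2$. Abi Jaber, Attal and S{\o}jmark (2026) prove weak existence when $\langle M\rangle=f(X)$, where the nonlinearity acts on the integrated process and needs no renormalization. Wei and Yu (2024) construct a critical pinning measure related to the equation with linear noise at $H=0$. Neither treats a nonlinear drift in $Y$. We work in law throughout, since pathwise uniqueness fails even for the rough Heston equation (Huber, 2026; Neuman, 2026).

The proof has three parts. For smooth kernels, \eqref{sve} is self-dual, like the logistic branching diffusions of Horridge and Tribe (2004) and Hutzenthaler and Wakolbinger (2007). This gives moment bounds in terms of one response function, in the spirit of the tree-graph inequalities of Aizenman and Newman (1984). Next, the formal expansion of the moments is renormalized by the classical method of Dyson (1949), Weinberg (1960) and Hepp (1966). Finally, we show that the true moments follow this expansion uniformly in the cutoff, by comparing time scale $t$ with time scale $t^4$. The last step treats all orders at once. It is closed by a continuity argument like that of Brydges, Fr\"ohlich and Sokal (1983). Defining solutions by local expansions goes back to Davie (2008), and proving uniqueness by an approximate duality to Mytnik (1998).

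\medskip
\textbf{Notations} We write $*$ for convolution on $\R_+$, $\Delta_xg=g(x+\cdot)$, $\E_s=\E[\,\cdot\,|\mathcal F_s]$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. A measure and its density on $(0,\infty)$ are denoted by the same letter. Constants $C$ never depend on the cutoff $\epsilon$ in \eqref{ker}. Constants $C_K$ may.

\medskip
\textbf{Outline} Section~\ref{S:main} contains the definitions and results. Section~\ref{S:apriori} gives the estimates that follow from duality, and Section~\ref{S:graphs} renormalizes the expansion. Existence and stability are proved in Section~\ref{S:stab}, and uniqueness in Section~\ref{S:uniq}. Section~\ref{S:app} describes the resulting volatility model. Appendix~\ref{A} treats asymptotically linear coefficients.

\section{Main results}\label{S:main}

Let $\alpha=H+1/2\in(1/3,1/2]$. We consider completely monotone kernels such that, for some $\epsilon\in[0,1]$ and all $T>0$,
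\begin{equation}\label{ker}
C_T^{-1}(t+\epsilon)^{\alpha-1}\le K(t)\le C_T(t+\epsilon)^{\alpha-1},\qquad 0<t\le T.
\end{equation}
We call $K$ \emph{singular} if $\epsilon=0$, and \emph{regular} if $\epsilon>0$ and $K\in C^\infty[0,\infty)$. A \emph{regularization} of a singular $K$ is a sequence of regular kernels $K_n\to K$, pointwise on $(0,\infty)$, with the same constants $C_T$. The fractional and gamma kernels are singular, and their shifts $\Delta_{1/n}K$ form a regularization.

By Gripenberg et al.\ (1990, Theorem 5.5.4), there is a measure $L=\ell_0\delta_0+\ell(t)dt$ with $K*L=1$, where $\ell_0=1/K(0+)$ and $\ell$ is completely monotone. We set $\pi=-\ell'$. For regular $K$, differentiating $K*L=1$ shows that $\ell$ is smooth on $[0,\infty)$.

Let $\Cc$ be the cone of curves $g=K*\nu$, where $\nu\ge0$ is the sum of an atom at $0$ and a locally integrable density, continuous on $(0,\infty)$. For regular $K$ we require continuity on $[0,\infty)$. Put
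\[
w=\sqrt K,\qquad |g|_t=\sup_{0<x\le t}\frac{g(x)}{w(x)}.
\]
The inputs of our theorems are
\begin{equation}\label{input}
g_0=y_0+K*\mu=K*\nu_0,\qquad \nu_0=y_0L+\mu,\qquad y_0\ge0,\quad \mu\in C(\R_+,\R_+).
\end{equation}
The \emph{forward curve} associated with \eqref{int} is
\[
u_s(x)=g_0(s+x)+\int_0^sK(s+x-r)\,dZ_r,\qquad x>0.
\]
Integration by parts defines it for any continuous $Z$.

\subsection{Renormalized solutions}

Set
\[
\vs=\frac{1-\alpha}2,\qquad \delta_*=1-3\vs=\frac{6H+1}4,\qquad k_*=2\Big\lfloor\frac{2H+1}{6H+1}\Big\rfloor.
\]
Then $k_*\delta_*\le\alpha<(k_*+2)\delta_*$. We fix $\delta<\delta_*$ with $(k_*+2)\delta>\alpha$, an integer $N\ge8/\delta$, and $J=2N+2$.

Let first $K$ be regular. The moments of \eqref{sve} expand in graphs with the following vertices.
\begin{center}
\begin{tabular}{l|cccc}
&in-slots&out-slots&weight&order\\\hline
branching&1&2&$c/2$&1\\
competition&2&1&$-\lambda$&1\\
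growth&1&1&$\beta^{(k)}$&$k\in\{2,4,\dots,k_*\}$
\end{tabular}
\end{center}
A \emph{graph} consists of $V$ labelled vertices and a partial matching of out-slots with in-slots. Matched pairs are \emph{lines} and unmatched slots are \emph{legs}. Its order is the sum of the orders of its vertices. To compute its value on $[0,t]$ for curves $g$ and $v$, give each vertex a time. A line from time $r'$ to time $r$ contributes $K(r-r')1_{r'<r}$. An in-leg at time $r$ contributes $g(r)$, and an out-leg $v(t-r)$. Multiply these factors and the weights, integrate over $[0,t]^V$, and divide by $V!$. We define
\[
\q_j(t;g,v)=j!\times\text{the sum of the values of all graphs of order}\le N\text{ with $j$ out-legs}.
\]
Thus $\q_0=1$, $\q_j=0$ for $j>2N$, and $\q_j$ has degree at most $2N$ in $g$.

Consider the graphs of order $k$ with at least two vertices, one in-leg and one out-leg, which remain connected when any one line is removed. Let $\Pi^{(k)}(t)$ be their sum, evaluated with the legs deleted and the two vertices that carried them pinned at $0$ and $t$. It vanishes for odd $k$ and involves only the $\beta^{(l)}$ with $l\le k-2$. We can therefore define recursively
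\begin{equation}\label{counter}
\beta^{(k)}=-\int_0^1\Pi^{(k)}(t)dt+b\,1_{k=k_*},\qquad \mathsf C(K)=-\sum_{k\le k_*}\int_0^1\Pi^{(k)}(t)dt.
\end{equation}
The \emph{counterterm} $\mathsf C(K)$ does not depend on $b$. For singular $K$ individual graphs diverge, but their sum at each order has a limit. Lemma~\ref{L:graphs} gives absolutely convergent formulas for it, and these define $\q_j$.

\begin{example}
We have $\Pi^{(2)}=-\lambda cK^2$. For $H>-1/10$ this is the only term, so that $\mathsf C(K_n)=\lambda c\int_0^1K_n^2\to\infty$. A second term appears at $H=-1/10$, a third at $H=-1/8$, and so on. For all $H$ the expansions begin with
\[
\q_1=\int_0^tv(t-r)\big(bg-\lambda g^2-\lambda c\,\mathrm{f.p.}\,K^2*g\big)(r)\,dr+\cdots,\qquad \q_2=c\int_0^tv(t-r)^2g(r)\,dr+\cdots,
\]
where f.p.\ denotes the finite part.
\end{example}

\begin{definition}\label{D}
Let $K$ be singular. A \emph{renormalized weak solution} of \eqref{sve} is a pair $(X,Z)$ of continuous adapted processes on some filtered probability space such that $Z_0=0$, $X$ is non-decreasing, \eqref{int} holds, and for every $T$:
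\begin{enumerate}
\item[(i)] $\sup_{s\le T}\E|u_s|_1^p<\infty$ for all $p\geq 1$;
\item[(ii)] there is $C$ such that, for $s\le T$, $h\le1$, $j\le J$ and $f\in C(\R_+,\R_+)$,
\[
\big\|\E_s[\xi^j]-\q_j(h;u_s,v)\big\|_1\le Ch^2|v|_h^j,
\]
where $v=K*f$ and $\xi=\int_s^{s+h}f(s+h-r)\big(dX_r-u_s(r-s)dr\big)$.
\end{enumerate}
\end{definition}

Here $\xi=\int_s^{s+h}v(s+h-r)dZ_r$. Thus (ii) prescribes the conditional moments of the increments of $Z$ up to a summable error, as a martingale problem does. Theorem~\ref{T:app} recovers from it the decomposition of $Z$ into a drift and a martingale with bracket $cX$.

\subsection{Existence, uniqueness and stability}

\begin{theorem}\label{T:main}
Let $H\in(-1/6,0]$, $K$ be singular, $g_0$ be as in \eqref{input}, $b\in\R$ and $\lambda,c>0$.
\begin{enumerate}
\item[(i)] Equation \eqref{sve} has a renormalized weak solution $(X,Z)$, and it is unique in law.
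\item[(ii)] Let $(K_n)$ be any regularization of $K$. Let $Y^n$ be a nonnegative continuous weak solution of \eqref{sve} with $(g_0,K,b)$ replaced by $(y_0+K_n*\mu,\ K_n,\ b+\mathsf C(K_n))$. Then $\int_0^\cdot Y^n_sds$ converges in law to $X$ in $C(\R_+,\R)$.
\item[(iii)] If $\tilde X$ is the solution with another input $K*\tilde\nu_0$ of the form \eqref{input}, then for all $T$,
\begin{equation}\label{dual}
\E\exp\Big(-\frac{2\lambda}c\int_0^T\tilde\nu_0(T-r)\,dX_r\Big)=\E\exp\Big(-\frac{2\lambda}c\int_0^T\nu_0(T-r)\,d\tilde X_r\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Section~\ref{S:stab} shows that the approximations are tight and that their limit points are solutions. Section~\ref{S:uniq} proves \eqref{dual} and uniqueness.
\end{proof}

\begin{remark}
Formally, $-\frac{2\lambda}c\tilde X'$ solves the Riccati--Volterra equation of the affine theory with an added noise of variance proportional to $\lambda$. So \eqref{dual} is the counterpart of the affine transform formula.
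\end{remark}

\begin{remark}
Each vertex of a graph on $[0,t]$ gains a factor of about $t^{\delta_*}$, and $\delta_*>0$ exactly when $H>-1/6$. This is what we mean by subcritical. We prove nothing about \eqref{sve} for $H\le-1/6$. The proof uses self-duality, hence the exact quadratic form of the drift.
\end{remark}

The next result holds for all $H\in(-1/2,0]$. It shows that milder nonlinearities give nothing new.

\begin{proposition}\label{P:collapse}
Let $K$ be completely monotone and locally in $L^1$ but not in $L^2$, and let $K_n=\Delta_{1/n}K$. Let $\mathsf b,\mathsf a$ be continuous on $\R_+$, with $\mathsf b(0)\ge0$, $\mathsf a(0)=0$ and $\mathsf a>0$ on $(0,\infty)$. Assume that $\mathsf b(y)/y\to b$ and $\mathsf a(y)/y\to c\in[0,\infty)$ as $y\to\infty$. If $Y^n\ge0$ are continuous weak solutions of
\[
Y^n=y_0+K_n*\mu+K_n*\big(\mathsf b(Y^n)dt+\sqrt{\mathsf a(Y^n)}\,dW\big),
\]
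then $\int_0^\cdot Y^n_sds$ converges in law to the solution of the affine equation with coefficients $(b,c)$ and input $y_0+K*(\mu+\mathsf b(0))$.
\end{proposition}

\begin{proof}
See Appendix~\ref{A}.
\end{proof}

Multiplying $K$ by $\vartheta=(\lambda c/2)^{1/3}$ and $Y$ by $\lambda/\vartheta$ turns $(b,\lambda,c)$ into $(b/\vartheta,1,2)$, and the graphs scale accordingly. \emph{In Sections \ref{S:apriori}--\ref{S:uniq} and in the proof of Theorem~\ref{T:app}, we take $\lambda=1$ and $c=2$.}

\section{A-priori estimates}\label{S:apriori}

We begin with a pathwise statement: forward curves stay in $\Cc$.

\begin{lemma}\label{L:cone}
Let $g_0=K*\nu\in\Cc$. Let $Z$ be a continuous function with $Z_0=0$ such that $X$ in \eqref{int} is non-decreasing. Then, for $s>0$, $u_s=K*\nu_s$, where
\begin{equation}\label{nus}
\nu_s(dy)=a_s\delta_0(dy)+\Big(\nu(s+y)+\int_0^s\pi(s+y-r)\,dX_r\Big)dy
\end{equation}
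and $a_s=\nu[0,s]+Z_s-\int_0^s\ell(s-r)dX_r\ge0$. If $K$ is regular and $X'=Y$ is continuous, then $a_s=\ell_0Y_s$. If $K$ is singular and $|u_s|_1<\infty$, then $a_s=0$.
\end{lemma}

\begin{proof}
Convolving \eqref{int} with $L$ gives $L*dX=(\nu[0,t]+Z_t)dt$. Hence $a_t\,dt=\ell_0dX_t\ge0$. Letting $t\uparrow s$ along points with $a_t\ge0$ gives $a_s\ge0$, and $a_s=\ell_0Y_s$ when $Y$ is continuous. The same identity with $Z$ stopped at $s$ reads
\[
(L*u_s)(y)=\nu[0,s+y]+Z_s-\int_0^s\ell(s+y-r)dX_r=\nu_s[0,y].
\]
Convolve with $K$ and differentiate. The last claim follows from $u_s\ge a_sK$.
\end{proof}

Taking $Z=0$ shows that $\Cc$ is stable under shifts. In particular $\Delta_xK=K*\gamma_x$, with
\begin{equation}\label{gamma}
\gamma_x(dy)=\ell_0K(x)\delta_0(dy)+\Big(\int_0^xK(x-r)\pi(r+y)\,dr\Big)dy.
\end{equation}
Since $K$ is non-increasing, we have for $v=K*\tilde\nu\in\Cc$
\begin{equation}\label{norms}
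(w*\tilde\nu)(t)\le \frac{v(t)}{w(t)}\le|v|_t,\qquad |\Delta_xK|_t\le w(x),\qquad|\Delta_yv|_{t-y}\le|v|_t.
\end{equation}
By \eqref{ker}, for $a>0$ and $\kappa\in\{w,K\}$,
\begin{equation}\label{conv}
\int_0^t(t-r)^{a-1}\kappa(r)\,dr\le Ct^a\kappa(t).
\end{equation}

For the rest of this section $K$ is regular and $\beta=b+\mathsf C(K)$. For $g=K*\nu\in\Cc$ we consider nonnegative continuous weak solutions of
\begin{equation}\label{reg}
Y=g+K*dZ,\qquad dZ=(\beta Y-Y^2)dt+dM,\qquad d\langle M\rangle=2Ydt,
\end{equation}
and write $\E^g$ for the corresponding expectation. We have
\begin{equation}\label{crude}
0\le Y_t\le g(t)+|\beta|(K*Y)(t)+2K(0)\sup_{r\le t}|M_r|.
\end{equation}
So $\sup_{t\le T}Y_t$ has all moments, by the Burkholder--Davis--Gundy (BDG) and Gronwall inequalities. Without the term $-Y^2$, a solution exists by Abi Jaber (2021, Lemmas 5.1--5.2 and Example 2.12). Girsanov's theorem adds this term, because \eqref{crude} rules out explosion under the localized measures. Given $\mathcal F_s$, the process $Y_{s+\cdot}$ solves \eqref{reg} with input $u_s\in\Cc$.

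Let $\tilde Y$ be an independent solution with input $v=K*\tilde\nu$. We write $\tilde\E$ for integration over $\tilde Y$ alone. For $s+t\le T$ put
\[
\Phi(s,t)=(g*\tilde\nu)(T)+\int_0^sv(T-r)dZ_r+\int_0^tu_s(T-s-r)d\tilde Z_r.
\]

\begin{lemma}\label{L:dual}
We have $\Phi\ge0$ and
\[
e^{-(Y*\tilde\nu)(T)}=\tilde\E e^{-(\tilde Y*\nu)(T)}-\int_0^T\tilde\E\big[\tilde Y_{T-r}e^{-\Phi(r,T-r)}\big]dM_r.
\]
\end{lemma}

\begin{proof}
Let $\tilde Y^t$ be equal to $\tilde Y$ on $[0,t]$ and to $\tilde u_t(\cdot-t)$ afterwards. By Lemma~\ref{L:cone} and Fubini's theorem,
\[
\Phi(s,t)=\int_0^s\tilde\nu(T-r)Y_r\,dr+(\tilde Y^t*\nu_s)(T-s)\ge0.
\]
Moreover $\Phi(T,0)=(Y*\tilde\nu)(T)$ and $\Phi(0,T)=(\tilde Y*\nu)(T)$. The differentials of $\Phi$ in its two variables are $\tilde u_t(T-s-t)dZ_s$ and $u_s(T-s-t)d\tilde Z_t$. On the diagonal $s+t=T$, It\^o's formula therefore gives $e^{-\Phi}$ the same drift in both variables, namely
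\[
e^{-\Phi}\big(-\beta Y_s\tilde Y_t+Y_s^2\tilde Y_t+Y_s\tilde Y_t^2\big).
\]
Go from $(0,T)$ to $(T,0)$ along a staircase below the diagonal and apply $\tilde\E$, which removes the integrals against $\tilde M$. All integrands are continuous on the closed triangle and dominated in every $L^p$. As the mesh tends to zero, the drifts cancel and the stated identity remains.
\end{proof}

In particular $\E^{zK}e^{-z'Y_t}=\E^{z'K}e^{-zY_t}$ for $z,z'>0$. Hence
\[
\tau_z(t):=\frac1z\E^{zK}Y_t=\lim_{z'\to0}\frac1{z'}\E^{z'K}\Big[\frac{1-e^{-zY_t}}z\Big]
\]
increases as $z\downarrow0$. We call its limit $\tau$ the \emph{response function}, and set $D(t)=\sup_{[0,t]}\tau/K$. By \eqref{crude}, $\E^{zK}[Y_t+Y_t^2]\le C_Kz$ for $z\le1$. So $\tau_z-K$ is the convolution of $K$ with a function that is locally bounded uniformly in $z$. It follows that $D$ is continuous and $1\le D(t)\le1+C_Kt$ for $t\le1$.

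\begin{lemma}\label{L:tree}
Let $g=K*\nu$ and $v=K*\tilde\nu$ be in $\Cc$, and $D=D(t)$.
\begin{enumerate}
\item[(i)] $0\le(\tau*\nu)(t)-\E^gY_t\le D^3(g^2*K)(t)$. In particular $\E^gY_t\le Dg(t)$.
\item[(ii)] $(Y*\tilde\nu)(t)=\E^g(Y*\tilde\nu)(t)+\int_0^t\theta_rdM_r$, with $0\le\theta_r\le Dv(t-r)$.
\item[(iii)] $\tau(r+y)\le D(r)(\tau*\gamma_r)(y)$ for $r,y\ge0$. In particular $D(2t)\le D(t)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:dual}, $\E^gY_t=\lim_{z\to0}z^{-1}\E^{zK}[1-e^{-F}]$ with $F=(Y*\nu)(t)$. Since $1-e^{-F}\le F$, we get $\E^gY_t\le(\tau*\nu)(t)$.

Apply Lemma~\ref{L:dual} with dual input $zv$, subtract from $1$ and divide by $z$. The integrand lies between $0$ and $z^{-1}\E^{zv}Y_{t-r}\le Dv(t-r)$, and the left side converges in $L^2$ as $z\to0$. This gives (ii).

By (ii), $\E^{zK}F^2\le O(z^2)+2zD^3(g^2*K)(t)$. The inequality $1-e^{-F}\ge F-F^2/2$ then completes (i).

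Finally, (i) applied at time $r$ gives $\E^{zK}Y_{r+y}\le\E^{zK}(\tau*\nu_r)(y)$. By \eqref{nus} and \eqref{gamma}, $\E^{zK}\nu_r\le zD(r)\gamma_r$. This proves (iii).
\end{proof}

For $v=K*\tilde\nu\in\Cc$ we write
\[
\xi_t(v)=\int_0^tv(t-r)dZ_r=\big((Y-g)*\tilde\nu\big)(t).
\]

\begin{lemma}\label{L:mom}
If $s<t\le T$, $D(t)\le D_0$ and $p\geq1$, then, with $C$ depending on $(T,D_0,p)$,
\[
\|\xi_t(v)\|_p\le C|v|_t(1+|g|_t),\qquad\big\||u_s|_{t-s}\big\|_p\le C(1+|g|_t).
\]
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $(3+2\eta)\vs\le1$, and let $\mathcal Y_t=(K^{1+\eta}*Y)(t)$. As $K$ is bounded below on $(0,T]$, we have $v^2\le C|v|_t^2K^{1+\eta}$. Lemma~\ref{L:tree}, \eqref{norms} and the BDG inequality give
\[
\|(Y*\tilde\nu)(t)\|_{2p}\le C|v|_t\big(|g|_t+\|\mathcal Y_t\|_p^{1/2}\big).
\]
Take first $\tilde\nu=K^{1+\eta}$. Then $v(x)\le CxK(x)^{2+\eta}\le Cw(x)$ by \eqref{ker}, and $\|\mathcal Y_t\|_1\le C|g|_t$. Doubling $p$ repeatedly yields $\|\mathcal Y_t\|_p\le C(1+|g|_t)$. The first bound follows.

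By \eqref{nus} and \eqref{gamma}, $u_s(x)\le g(s+x)+\psi(x)$ with $\psi(x)=(Y*\gamma_x)(s)$. We have $\E\psi(x)\le C|g|_tw(x)$. Since $K(x+y)^2\le K(x)^{1-\eta}K(y)^{1+\eta}$, we also have
\[
\|\psi(x)-\E\psi(x)\|_p\le C(1+|g|_t)\,w(x)K(x)^{-\eta/2}.
\]
The functions $K$ and $\pi$ are non-increasing, so \eqref{gamma} gives $\gamma_{x'}\le2\gamma_x$ for $x\le x'\le2x$. It also gives $\gamma_{x'}\le C\gamma_x$ for $x'\le x\le\epsilon$. Hence $\sup_{x\le t-s}\psi/w\le C\max_i\psi(x_i)/w(x_i)$, where $x_i=2^{-i}(t-s)$ and we stop at the first $i$ with $x_i\le\epsilon$. As $\sum_iK(x_i)^{-\eta/2}\le C$, the second bound follows.
\end{proof}

\section{Renormalized expansions}\label{S:graphs}

We write $\q_j(t;g,v_1,\dots,v_j)$ for the symmetric multilinear version of $\q_j$.

\begin{lemma}\label{L:graphs}
Let $t\le1$ and $g,v,v_i\in\Cc$ have finite norms.
\begin{enumerate}
\item[(i)] The part of order $k$ of $\q_j(t;g,v_1,\dots,v_j)$ equals $\sum_{m\le2k}\int g(x_1)\cdots g(x_m)\varrho_m(dx)$, where the signed measures $\varrho_m$ on $(0,t]^m$ do not depend on $g$, and
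\[
\sum_m\int w(x_1)\cdots w(x_m)|\varrho_m|(dx)\le Ct^{k\delta}\prod_i|v_i|_t.
\]
\item[(ii)] For $v=K*\tilde\nu$, the part of $\q_1$ that is linear in $g$ is $\sum_{2\le k\le N}(\rho^{(k)}*g*\tilde\nu)(t)$, with $|\rho^{(k)}(t)|\le Ct^{k\delta-1}$.
\item[(iii)] $\mathcal W(t;g,v)=\sum_j(-1)^j\q_j(t;g,v)/j!$ is symmetric in $(g,v)$.
\item[(iv)] The formulas in the proof converge absolutely for singular $K$, and (i)--(iii) remain valid. Along a regularization, $\q_j^n(t;g_n,K_n*f)\to\q_j(t;g,K*f)$ if $f\geq0$ is continuous, $g_n\to g$ pointwise and the norms of $g_n$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1. Resummation.} Values factorize over connected components, so it suffices to treat connected graphs. Only acyclic graphs contribute. Every non-empty set of vertices is then left by at least two lines or legs: one at its earliest vertex and one at its latest. Call the set an \emph{insertion} if there are exactly two. The number of lines and legs leaving a set is submodular, so the union of two intersecting insertions is an insertion. Maximal insertions are therefore disjoint, and we obtain Dyson's decomposition. As formal series graded by order, put
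\[
R=K*\Pi+\beta K,\qquad\rho=R+R*R+\cdots,\qquad\hat K=K+\rho*K.
\]
\begin{enumerate}
\item[(a)] The connected graphs with two legs sum to $(\rho*g*\tilde\nu)(t)$.
\item[(b)] Those with at least three legs sum to a series over the graphs without insertions, evaluated with $\hat K$, $g+\rho*g$ and $v+\rho*v$ in place of $K$, $g$ and $v$.
\item[(c)] $\Pi$ is a series over those of its graphs that have no proper insertion, evaluated with $\hat K$. Here a proper insertion contains neither pinned vertex, since no line disconnects the graph.
\end{enumerate}
We call the graphs left in (b) and (c) \emph{skeletons}. All their vertices have three slots.

\textit{Step 2. Power counting.} In a skeleton with $V$ vertices, replace the lines by $|r-r'|^{-2\vs}$ and, in case (b), the legs by $r^{-\vs}$ and $(t-r)^{-\vs}$. We claim that the integral is finite. By scaling it then equals $Ct^{V\delta_*}$ in case (b) and $Ct^{V\delta_*-1-\alpha}$ in case (c).

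Take $t=1$. In case (b), regard the legs as lines to two extra vertices pinned at $0$ and $1$. Let $A$ be a set of at least two vertices that does not contain both pinned ones. Each slot carries an exponent $\vs$. Either $A$ contains an extra vertex, or at least three slots point out of $A$. In both cases the exponents of the lines inside $A$ add up to at most $3\vs(|A|-1)<|A|-1$.

Now order the times, and then order the gaps between consecutive times as $d_1\le\dots\le d_n$. The largest gap is at least $1/n$. Bound each distance from below by the largest gap it spans. The integrand is then at most $C\prod_{i<n}d_i^{-a_i}$, where $a_1+\dots+a_i$ is the total exponent inside the clusters joined by the $i$ smallest gaps. By the preceding paragraph this sum is less than $i$. Integrating successively over $d_1,d_2,\dots$ proves the claim.

\textit{Step 3. Induction on the order.} We show that
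\begin{equation}\label{ind}
|\Pi^{(k)}(t)|\le Ct^{k\delta-1-\alpha},\qquad|R^{(k)}(t)|+|\rho^{(k)}(t)|\le Ct^{k\delta-1}.
\end{equation}
Assume this for orders below $k$. By \eqref{conv}, $|\hat K^{(l)}|\le Ct^{l\delta}K$ for $l<k$, so (c) and Step 2 give the bound on $\Pi^{(k)}$. If $k>k_*$ is even, then $k\delta>\alpha$, and $R^{(k)}=K*\Pi^{(k)}$ obeys \eqref{ind}. If $k\le k_*$, then $k\delta<\alpha$, and \eqref{counter} gives
\begin{equation}\label{fp}
R^{(k)}(t)=\int_0^t\big(K(t-y)-K(t)\big)\Pi^{(k)}(y)dy-K(t)\int_t^1\Pi^{(k)}(y)dy+bK(t)1_{k=k_*}.
\end{equation}
By convexity, $|K'(t)|\le2K(t/2)/t\le Ct^{\alpha-2}$. Splitting the first integral at $t/2$ shows that each term is $O(t^{k\delta-1})$. The bound on $\rho^{(k)}$ follows by convolution.

\textit{Step 4. Conclusion.} By \eqref{ind} and \eqref{conv}, $|\rho^{(k)}|*w\le Ct^{k\delta}w$. Statement (i) follows from \eqref{norms} for components of type (a), and from Step 2 for those of type (b). Statement (ii) is (a).

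For (iii), reverse time and exchange in-slots with out-slots. A graph with $V_+$ branching vertices, $V_-$ competition vertices, $m$ in-legs and $j$ out-legs satisfies $V_-+j=V_++m$. Its sign $(-1)^{V_-+j}$ in $\mathcal W$ is therefore unchanged. The same reversal applies to the formulas (a) and (b).

For singular $K$ we use (a)--(c), with \eqref{fp} as the definition of $R^{(k)}$ for $k\le k_*$. All the bounds above are uniform in $\epsilon\ge0$. So (iv) follows by dominated convergence, inductively on the order.
\end{proof}

\section{Tightness and stability}\label{S:stab}

Let $K$ be regular. Put $\m_j(t;g,v)=\E^g[\xi_t(v)^j]$, $J'=J+2N$ and $p=4J'$. We measure the accuracy of the expansion by
\[
\e(t)=\sup\Big\{\frac{|\m_j-\q_j|(t;g,v)}{(1+|g|_t)^p}:\ j\le J,\ g,v\in\Cc,\ |v|_t\le1\Big\}.
\]

\begin{lemma}\label{L:shadow}
There is $t_0>0$, independent of $\epsilon$, such that if $t_1\le t_0$ and $D(t_1)\le2$, then $\e(t)\le t^4$ for all $t\le t_1$.
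\end{lemma}

\begin{proof}
\textit{Step 1. Very short times.} Consider a product of factors of the form $\text{constant}+\int_0^\cdot v_i\,dZ$. By It\^o's formula, its drift is a sum of products in which either one factor is replaced by $v_i(\beta Y-Y^2)$, or two factors are replaced by $2v_iv_lY$. Since $Y_r=g(r)+\int_0^rK(r-\cdot)dZ$ is a factor of the same form, the operation can be repeated. Each repetition creates a vertex, earlier than all previous ones, and attaches its out-slots to existing factors.

After five repetitions we find that $\m_j$ is $j!$ times the sum of the graphs with $j$ out-legs and at most four vertices, up to an error $C_Kt^5(1+|g|_t)^p$. These graphs have order at most $4k_*\le N$. The other graphs in $\q_j$ obey the same error bound. Thus $\e(t)\le C_Kt^5$, and $\e(t)\le t^4$ below some threshold depending on $K$.

\textit{Step 2. Higher degrees.} For $h\le t_1$ and $j\le J'$ we claim that
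\begin{equation}\label{high}
|\m_j-\q_j|(h;g,v_1,\dots,v_j)\le C\e(h)^{1/2}(1+|g|_h)^{p/2+J'}\prod_i|v_i|_h.
\end{equation}
By polarization we may take all $v_i=v$, with $|v|_h=1$. For $j\le J$, take the geometric mean of the bound defining $\e$ and the bound $C(1+|g|_h)^{J'}$ from Lemmas \ref{L:mom} and \ref{L:graphs}. For $j>J$ we have $\q_j=\q_J=0$ and $|\m_j|\le\m_J^{1/2}\m_{2j-J}^{1/2}$, and Lemma~\ref{L:mom} applies to the second factor.

\textit{Step 3. From $t^4$ to $t$.} Let $t\le t_1$, $h=t/\lceil t^{-3}\rceil\le t^4$, $j\le J$ and $|v|_t\le1$. For $s\in h\mathbb N$ with $s\le t$, set
\[
U_s=\int_0^sv(t-r)dZ_r,\qquad\mathcal M_s=\sum_{i=0}^j\binom jiU_s^{j-i}\q_i(t-s;u_s,v).
\]
Then $\mathcal M_0=\q_j(t;g,v)$ and $\mathcal M_t=\xi_t(v)^j$. Fix $s<t$ and write $\xi'(v')=\int_s^{s+h}v'(s+h-r)dZ_r$. We have
\[
U_{s+h}=U_s+\xi'(\Delta_{t-s-h}v),\qquad u_{s+h}(x)=u_s(h+x)+\xi'(\Delta_xK).
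\]
Let $\Lambda_s=1+|U_s|+|u_s|_{t-s}$. By Lemma~\ref{L:graphs}(i) and \eqref{norms}, $\mathcal M_{s+h}$ is a mixture of monomials of degree at most $J'$ in variables $\xi'(v')$ with $v'\in\Cc$ and $|v'|_h\le1$. The mixing measure is $\mathcal F_s$-measurable and has total variation at most $C\Lambda_s^{J'}$.

In $\E_s\mathcal M_{s+h}$, replace the conditional expectation of each monomial by the corresponding $\q(h;u_s,\dots)$. By \eqref{high}, the error is at most $C\e(h)^{1/2}\Lambda_s^p$. The result is a sum over pairs formed by a graph of order $k_1\le N$ on $[s,s+h]$ and a graph of order $k_2\le N$ on $[s+h,t]$, where some out-legs of the first are joined by $K$ to in-legs of the second. Every graph on $[s,t]$ splits in exactly this way, according to which vertices precede $s+h$. Hence the pairs with $k_1+k_2\le N$ sum to $\mathcal M_s$. By Lemma~\ref{L:graphs}(i), the others sum to $O(t^{N\delta}\Lambda_s^p)$.

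Lemma~\ref{L:mom} gives $\E\Lambda_s^p\le C(1+|g|_t)^p$. Summing over $s$, we get
\[
\e(t)\le Ct^{-3}\big(\e(h)^{1/2}+t^8\big).
\]
If $\e(h)\le h^4$, then $\e(t)\le2Ct^5$, which is at most $t^4$ when $t_0\le1/(2C)$. Starting from Step 1, we reach every $t\le t_1$ in finitely many such steps.
\end{proof}

We now remove the assumption on $D$.

\begin{lemma}\label{L:boot}
Uniformly in $\epsilon$, $D(T)\le C$ for each $T$, and $\e(t)\le Ct^4$ for $t\le1$.
\end{lemma}

\begin{proof}
Assume $D(t_1)\le2$ with $t_1\le t_0$. Let $t\le t_1$, $r=t^2$ and $g=v=\Delta_rK=K*\gamma_r$. Apply Lemma~\ref{L:tree}(iii) to $\tau(t+2r)$. In the resulting integral of $\tau(t+r-y)$ against $\gamma_r(dy)$, apply it again when $y\le t$, and use $\tau\le D(r)K$ when $y>t$. This gives
\[
\tau(t+2r)\le D(r)^2\big(K(t+2r)+I\big),\qquad I=\big((\tau-K)*\gamma_r*\gamma_r\big)(t).
\]
By Lemma~\ref{L:tree}(i) for the input $zg$, and since $K*v\le C|v|_t$,
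\[
I\le z^{-1}\m_1(t;zg,v)+Cz|g|_t^2|v|_t.
\]
Choose $z=t^2/|g|_t$. Lemmas \ref{L:shadow} and \ref{L:graphs}, together with \eqref{conv}, yield
\[
I\le Ct^{2\delta}(K*\gamma_r*\gamma_r)(t)+Ct^2|g|_t|v|_t.
\]
Here $(K*\gamma_r*\gamma_r)(t)\le K(t+2r)$ and $|g|_t|v|_t\le K(r)\le Ct^{-1}K(t+2r)$. Thus $I\le Ct^{2\delta}K(t+2r)$. Every point of $(0,t_1]$ has the form $t+2t^2$ with $t\le t_1$, so
\[
\log D(t)\le2\log D(t^2)+Ct^{2\delta},\qquad t\le t_1.
\]
Iterate this inequality. Since $\log D(t)\le C_Kt$, we have $2^i\log D(t^{2^i})\to0$. Therefore
\[
\log D(t_1)\le C\sum_{i\ge0}2^it_0^{2^{i+1}\delta}\le\log(3/2),
\]
after decreasing $t_0$ independently of $\epsilon$. As $D$ is continuous and $D(0)=1$, it follows that $D(t_0)\le2$. The bound $D(2t)\le D(t)^2$ extends this to every $T$. Finally, $\e(t)\le t^4$ for $t\le t_0$, and $\e\le C$ on $[t_0,1]$ by Lemmas \ref{L:mom} and \ref{L:graphs}.
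\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{T:main}]
Let $Y^n$ be as in Theorem~\ref{T:main}(ii), with associated $X^n$, $Z^n$ and $u^n$. By Lemmas \ref{L:mom} and \ref{L:boot}, all moments of $|u^n_s|_1$ are bounded uniformly in $n$ and $s\le T$. The constant curve $1=K_n*L_n$ lies in the cone, and $\q_J=0$. Hence
\[
\E(Z^n_{s+h}-Z^n_s)^J\le Ch^4,
\]
and $(Z^n)$ is tight by Kolmogorov's criterion.

Along a subsequence, we may assume by Skorokhod's theorem that $Z^n\to Z$ locally uniformly, almost surely. We have $K_n\to K$ in $L^1_{\rm loc}$, and $K_n'\to K'$ locally uniformly on $(0,\infty)$. So $X^n$ converges to a non-decreasing $X$ satisfying \eqref{int}, and $u^n_s(x)\to u_s(x)$ for $x>0$. Fatou's lemma gives (i) in Definition~\ref{D}.

To check (ii), fix $s,h,j,f$, and let $\chi$ be a continuous functional of the path on $[0,s]$ with $|\chi|\le1$. By Lemma~\ref{L:boot},
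\[
\big|\E\big[\chi(Z^n)\big(\xi_n^j-\q_j^n(h;u_s^n,K_n*f)\big)\big]\big|\le Ch^4|K_n*f|_h^j,
\]
where the norm is that of $K_n$ and converges to $|K*f|_h$. The variables $|u_s^n|_1$ are tight. Including them in the Skorokhod representation along a further subsequence, we may assume that they are almost surely bounded. Lemma~\ref{L:graphs}(iv) and uniform integrability then allow us to pass to the limit. This proves (ii) for the filtration generated by $Z$.
\end{proof}

\section{Weak uniqueness and the Laplace transform}\label{S:uniq}

Let $K$ be singular. We first note that Definition~\ref{D}(ii) extends to every $f\geq0$ that is continuous on $(0,h]$ and satisfies $|K*f|_h<\infty$. Indeed, apply it to $f\wedge m$ and let $m\to\infty$. The norms of $K*(f\wedge m)$ are at most $|K*f|_h$, and $(f*u_s)(h)\le|K*f|_h|u_s|_h$ by \eqref{norms}. The case $j=J$ and monotone convergence show that the corresponding $\xi$ converge in $L^J$. The $\q_j$ converge by dominated convergence.

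\begin{proof}[Proof of \eqref{dual} and of uniqueness in Theorem~\ref{T:main}]
Let $X$ and $\tilde X$ be any two independent renormalized solutions, with inputs $K*\nu_0$ and $K*\tilde\nu_0$. For $0\le s\le t\le T$ put
\[
\Psi(s,t)=\int_0^s\tilde\nu_0(T-r)dX_r+\int_0^{T-t}\nu_0(T-r')d\tilde X_{r'}+\int_0^s\!\!\int_0^{T-t}\pi(T-r-r')\,d\tilde X_{r'}dX_r.
\]
This takes values in $[0,\infty]$. Identity \eqref{dual} says that $\E e^{-\Psi(T,T)}=\E e^{-\Psi(0,0)}$.

Let $t=s+h$ with $h\le1$. By Lemma~\ref{L:cone} and Definition~\ref{D}(i), almost surely $u_s=K*\tilde f$ and $\tilde u_{T-t}=K*f$, where $\tilde f$ and $f$ are the densities in \eqref{nus}. These formulas show that
\[
\Psi(t,t)=\Psi(s,t)+\int_s^tf(t-r)dX_r,\qquad\Psi(s,s)=\Psi(s,t)+\int_{T-t}^{T-s}\tilde f(T-s-r')d\tilde X_{r'}.
\]
Set $\Phi_0=\Psi(s,t)+(K*f*\tilde f)(h)\ge0$. Then $\Psi(t,t)=\Phi_0+\xi$ and $\Psi(s,s)=\Phi_0+\tilde\xi$. Here $\xi$ is the increment in Definition~\ref{D}(ii) for $X$ on $[s,t]$ with test function $f$, and $\tilde\xi$ is the increment for $\tilde X$ on $[T-t,T-s]$ with test function $\tilde f$.

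Both $\Phi_0$ and $\Phi_0+\xi$ are nonnegative, so Taylor's formula gives
\[
\Big|e^{-\Psi(t,t)}-e^{-\Phi_0}\sum_{j<J}\frac{(-\xi)^j}{j!}\Big|\le\xi^J.
\]
Condition on $\tilde X$ and on $\mathcal F_s$; this fixes $f$ and $\Phi_0$. Using Definition~\ref{D}(ii), the identity $\q_J=0$ and the moments of $|\tilde u_{T-t}|_1$, we find
\[
\E e^{-\Psi(t,t)}=\E\big[e^{-\Phi_0}\mathcal W(h;u_s,\tilde u_{T-t})\big]+O(h^2).
\]
Exchanging the two solutions gives
\[
\E e^{-\Psi(s,s)}=\E\big[e^{-\Phi_0}\mathcal W(h;\tilde u_{T-t},u_s)\big]+O(h^2).
\]
The leading terms are equal by Lemma~\ref{L:graphs}(iii). Summing over a partition of $[0,T]$ with mesh $h\to0$ proves \eqref{dual}.

For each continuous $\tilde\nu_0\ge0$, Section~\ref{S:stab} provides a solution $\tilde X$. The right side of \eqref{dual} does not involve $X$. It therefore determines the Laplace functional of $dX$, and hence the law of $X$. By \eqref{int}, $Z$ is a function of $X$. This proves uniqueness, and with it the convergence of the whole sequence in Theorem~\ref{T:main}(ii).
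\end{proof}

\section{Application: a non-affine hyper-rough volatility model}\label{S:app}

The renormalized solution keeps the martingale structure of the affine one. The nonlinearity appears as a drift with zero quadratic variation.

\begin{theorem}\label{T:app}
Let $(X,Z)$ be as in Theorem~\ref{T:main}. Then $Z=B+M$, where $M$ is a continuous square-integrable martingale with $\langle M\rangle=cX$. Locally in time, $\|B_{s+h}-B_s\|_2\le Ch^{1/2+\eta}$ for some $\eta>0$, and
\[
B_t=\lim_{n\to\infty}\sum_{i<n}\q_1(t/n;u_{it/n},1)\quad\text{in }L^1.
\]
If $g_0$ is a positive constant, then $\E Z_h/h\to\infty$ as $h\to0$. In that case $X$ does not have the law of a solution of any affine equation with the same kernel and input.
\end{theorem}

\begin{proof}
\textit{Step 1. Sharper moments.} Fix $\omega$ slightly larger than $1-2\alpha$. We claim that, for $s\le T$, $x\le1$ and $p\ge1$,
\begin{equation}\label{sharp}
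\|u_s(x)\|_p+x^{-1}\|X_{s+x}-X_s\|_p\le Cx^{-\omega(1-1/p)}.
\end{equation}
By Fatou's lemma it is enough to treat the approximations. By Lemmas \ref{L:tree} and \ref{L:boot}, both $u_s(x)$ and $x^{-1}(X_{s+x}-X_s)$ have bounded means. Their martingale integrands at time $r\le s+x$ are at most $C(s+2x-r)^{-(1+\omega)/2}$; for the second variable, approximate an indicator function by continuous densities. Cut $[0,s+x]$ into intervals of length $x$. The BDG inequality then shows that \eqref{sharp} for $p$ implies \eqref{sharp} for $2p$. Interpolation covers the remaining $p$.

\textit{Step 2. The decomposition.} By Lemma~\ref{L:graphs}(i), \eqref{sharp} and H\"older's inequality, the part of $\q_j(h;u_s,v)$ of order $k$ and degree $m$ in $u_s$ has $L^q$ norm at most
\[
Ch^{k\delta+m(\vs-\omega)+\omega/q}|v|_h^j.
\]
We may take $\delta$ and $\vs-\omega$ as close to $\delta_*$ as we wish. For $j=1,2$, every graph has $k+m\ge3$, except the single branching vertex.

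For $f=\ell$ we have $v=1$, $|v|_h\le Ch^\vs$ and, by Lemma~\ref{L:cone}, $\xi=Z_{s+h}-Z_s$. For $f=1$ we have $|v|_h\le Ch^{1-\vs}$. The remainder in Definition~\ref{D}(ii) for $j=1$ is bounded in $L^4$, hence is $O(h^{2/3})$ in $L^2$. We obtain, for some $\eta>0$,
\begin{gather*}
\|\E_s[Z_{s+h}-Z_s]\|_2\le Ch^{1/2+\eta},\\
\Big\|\E_s(Z_{s+h}-Z_s)^2-2\int_0^hu_s\Big\|_1+\Big\|\E_s[X_{s+h}-X_s]-\int_0^hu_s\Big\|_1\le Ch^{1+\eta}.
\end{gather*}
In the limit $\delta=\vs-\omega=\delta_*$, the exponents contributed by the graphs are $1/2+2\delta_*$, $1+\delta_*$ and $1+2\delta_*$, respectively.

Apply the stochastic sewing lemma (L\^e, 2020, Theorem 2.1) to $A_{s,t}=\E_s[Z_t-Z_s]$. It gives an adapted process $B$, the $L^2$ limit of the Riemann sums of $A$, with $\E_s[B_t-B_s]=A_{s,t}$ and the stated bound. Definition~\ref{D}(ii) turns these sums into those of $\q_1$. By Kolmogorov's criterion $B$ has a continuous version, and $M=Z-B$ is a martingale. The conditional increments of $M^2-2X$ are $O(h^{1+\eta})$ in $L^1$, so this process is a martingale too.

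\textit{Step 3. The solution is not affine.} Let $g_0=y_0>0$, so that $\E Z_h=\q_1(h;y_0,1)+O(h^2)$. The graphs of order at most two contribute
\[
2y_0\int_0^h\int_r^1K(y)^2\,dy\,dr+O(h).
\]
The first term is of exact order $h^{2\alpha}$ if $\alpha<1/2$, and $h\log(1/h)$ if $\alpha=1/2$. The remaining graphs contribute $O(h^{3\delta+2\vs})=o(h^{2\alpha})$, because $2\delta_*+2\vs=2\alpha$. So $\E Z_h/h\to\infty$, while $\E X_h=O(h)$. For an affine equation, $\E Z_h$ is a constant multiple of $\E X_h$.
\end{proof}

Given $\varrho\in[-1,1]$ and an independent Brownian motion $W^\perp$, we can now set
\[
\log S_t=\log S_0-\frac12X_t+\frac\varrho{\sqrt c}M_t+\sqrt{1-\varrho^2}\,W^\perp_{X_t}.
\]
Then $S$ is a positive local martingale with integrated variance $X$. Since $M$ is a functional of $X$, the law of $(S,X)$ is determined by the parameters. This is the hyper-rough Heston model with quadratic mean reversion, for every $H\in(-1/6,0]$.

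\appendix
\section{Asymptotically linear coefficients}\label{A}

\begin{proof}[Proof of Proposition~\ref{P:collapse}]
Fix $T$ and let $dM^n=\sqrt{\mathsf a(Y^n)}\,dW$. Since $K_n\le K$, Gronwall's lemma for convolutions gives $\E Y^n_t\le C$ for $t\le T+1$. By the equation, the martingale $r\mapsto\int_0^rK_n(t-s)dM^n_s$, $r\le t$, is then bounded in $L^1$. Its bracket $\int_0^tK_n(t-s)^2\mathsf a(Y^n_s)ds$ is therefore bounded in probability, uniformly in $n$ and $t$.

Let $\kappa_n=\int_0^1K_n^2$, which tends to infinity. The variables
\[
\kappa_n^{-1}\int_0^tK_n(t-s)^2\big(\mathsf a(Y^n_s)\wedge1\big)ds
\]
are bounded and tend to zero in probability. Integrating over $t\le T+1$ gives $\E\int_0^T(\mathsf a(Y^n_s)\wedge1)ds\to0$. As $\mathsf a>0$ on $(0,\infty)$ and $\E Y^n_s\le C$, we conclude that $Y^n\to0$ in $\mathbb P\otimes ds$ measure.

The function $r(y)=|\mathsf b(y)-\mathsf b(0)-by|+|\mathsf a(y)-cy|$ is continuous, vanishes at $0$, and is $o(y)$ at infinity. Hence $\E\int_0^Tr(Y^n_s)ds\to0$. The driver $Z^n=\int_0^\cdot\mathsf b(Y^n_s)ds+M^n$ thus has drift $\mathsf b(0)t+bX^n+o(1)$ and bracket $cX^n+o(1)$, where $X^n=\int_0^\cdot Y^n_sds$.

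Since $\E\sup_{[0,T]}|Z^n|\le C$ and $K_n\to K$ in $L^1_{\rm loc}$, equation \eqref{int} shows that $(X^n)$ is tight. Then $(Z^n)$ is tight, and every limit point solves the stated affine equation (Jacod and Shiryaev, 2003, Theorems VI.4.18 and IX.2.4). Its solution is unique in law by Abi Jaber (2021, Theorems 2.2 and 2.5).
\end{proof}

\end{document}
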